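\documentclass[final,12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
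\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Cone}{\mathsf{Cone}}
\DeclareMathOperator{\Cocone}{\mathsf{Cocone}}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\orth}{{}^\perp}
\newcommand{\bij}{\stackrel{1-1}{\longleftrightarrow}}

\begin{document}

\title{Tilting between two cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\sX_1,\sY_1)$ and $(\sX_2,\sY_2)$ be complete cotorsion pairs in an extriangulated category with $\sX_1\subseteq\sX_2$. With no further hypothesis, we classify the cotorsion pairs between them, and the complete ones among those, in terms of a left and a right coheart. The Happel--Reiten--Smal\o\ bijection for t-structures and the Pauksztello--Zvonareva bijection for co-t-structures are special cases. We prove that restriction to the usual coheart $\sX_2\cap\sY_1$ gives a bijection of complete cotorsion pairs if and only if the two cohearts coincide, if and only if two families of Yoneda products vanish. When the two given pairs have the same core, the classification is by torsion pairs in an extriangulated heart.
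\end{abstract}

\maketitle

\section*{Introduction}

Tilting in the sense of Happel, Reiten and Smal\o\ (HRS) \cite{HRS} reduces a question about a whole triangulated category to a question about a small part of it. Let $\sT$ be a triangulated category with shift $\Sigma$. For a t-structure $(\sU,\sV)$ with heart $\sH=\sU\cap\Sigma\sV$, one has by \cite{BR,Pol,Woolf} a bijection
\begin{equation}\label{hrs}
\{\text{t-structures }(\sU',\sV')\text{ with }\Sigma\sU\subseteq\sU'\subseteq\sU\}
\bij\{\text{torsion pairs in }\sH\}.
\end{equation}
Pauksztello and Zvonareva \cite[Theorem 2.1]{PZ} found the counterpart for a co-t-structure $(\sA,\sB)$, with the extended coheart $\sC=\Sigma^2\sA\cap\sB$ in place of the heart:
\begin{equation}\label{pz}
\left\{\begin{array}{c}\text{co-t-structures }(\sA',\sB')\\ \text{with }\sA\subseteq\sA'\subseteq\Sigma\sA\end{array}\right\}
\bij\{\text{complete cotorsion pairs in }\sC\}.
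\end{equation}

Up to a shift, t-structures and co-t-structures are both complete cotorsion pairs. Thus \eqref{hrs} and \eqref{pz} describe intervals in the same poset. Consider an arbitrary such interval, given by complete cotorsion pairs $(\sX_1,\sY_1)$ and $(\sX_2,\sY_2)$ with $\sX_1\subseteq\sX_2$ in an extriangulated category $(\sD,\bE,\mathfrak s)$. Call a cotorsion pair $(\sX,\sY)$ \emph{intermediate} if $\sX_1\subseteq\sX\subseteq\sX_2$. Earlier descriptions of intermediate pairs fall into three families, each with its own restriction on the end points.
\begin{itemize}
\item Extending \eqref{pz} and work of Liu and Zhou \cite{LZ}, Adachi and Tsukamoto \cite[Theorem 3.6]{AT} showed that if $\bE^2(\sX_i,\sY_i)=0$ for $i=1,2$, then complete intermediate pairs correspond to complete cotorsion pairs in the \emph{coheart} $\sC=\sX_2\cap\sY_1$; see also \cite{PanZhu}. In a triangulated category, their hypothesis says that both end points are co-t-structures.
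\item Bijection \eqref{hrs} was extended by Adachi, Enomoto and Tsukamoto \cite[Theorem 3.9]{AET} and by Chen and Lin \cite[Theorem 3.8]{CL}, using the vanishing of negative extensions. In a triangulated category, the latter result assumes $\Sigma\sX_1\subseteq\sX_2$ and describes the pairs with $\Sigma\sX_1\subseteq\sX$ and $\Sigma\sX\subseteq\sX_2$.
\item Iyama--Yoshino reduction \cite{IY} leads to bijections with cotorsion pairs in a triangulated subquotient \cite{ZZ,N2}, \cite[Section 7]{NP}. These require, among other things, that the \emph{cores} $\sW_i=\sX_i\cap\sY_i$ be equal.
\end{itemize}

Our main result treats every interval. The idea is that the two halves of a cotorsion pair should be restricted to different subcategories. We define the \emph{left coheart} and the \emph{right coheart} by
\[
\sL=\sX_2\cap\Cone(\sY_1,\sY_1)\quad\text{and}\quad\sR=\sY_1\cap\Cocone(\sX_2,\sX_2).
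\]
A cotorsion pair in $(\sL,\sR)$ is defined by the usual axioms, with its first half in $\sL$ and its second half in $\sR$; see Definition~\ref{def:cotorsion}.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{intro:main}
For any two complete cotorsion pairs with $\sX_1\subseteq\sX_2$ in any extriangulated category, $(\sX,\sY)\mapsto(\sX\cap\sL,\sY\cap\sR)$ is an isomorphism of posets
\[
\{\text{intermediate cotorsion pairs}\}\bij\{\text{cotorsion pairs in }(\sL,\sR)\},
\]
under which complete pairs correspond to complete pairs.
\end{introtheorem}

In the situation of \eqref{pz} one finds $(\sL,\sR)=(\sC,\sC)$, and in that of \eqref{hrs} one finds $(\sL,\sR)=(\sH,\Sigma^{-1}\sH)$. So the two bijections are instances of one theorem. It is natural to ask whether the pair $(\sL,\sR)$ can be replaced by a single extriangulated category, as in \eqref{pz}. Proposition~\ref{prop:nogo} shows that in general no extriangulated category reproduces the extension groups between $\sL$ and $\sR$. Our second result determines exactly when the coheart suffices.

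\begin{introtheorem}[Theorem~\ref{thm:criterion}]\label{intro:criterion}
The following conditions are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Restriction to $\sC=\sX_2\cap\sY_1$ is a bijection from the complete intermediate cotorsion pairs to the complete cotorsion pairs in $\sC$.
\item $\sL=\sR$.
\item $\sX_2=\add(\sX_1*\sC)$ and $\sY_1=\add(\sC*\sY_2)$.
\item The Yoneda products $\bE(\sX_2,\sY_1)\cdot\bE(\sX_1,\sX_2)$ and $\bE(\sY_1,\sY_2)\cdot\bE(\sX_2,\sY_1)$ vanish.
\end{enumerate}
\end{introtheorem}

The products in (d) lie in $\bE^2(\sX_1,\sY_1)$ and $\bE^2(\sX_2,\sY_2)$, the groups assumed to be zero in \cite{AT}. Condition (d) is strictly weaker than that assumption (Example~\ref{ex:hereditary}). Our third result identifies a class of intervals whose description has the shape of \eqref{hrs}.

\begin{introtheorem}[Theorem~\ref{thm:concentric}]\label{intro:concentric}
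If $\sW_1=\sW_2=\sW$, then $\sH=\sL/[\sW]$ is extriangulated and there is a bijection
\[
\{\text{complete intermediate cotorsion pairs}\}\bij\{\text{torsion pairs in }\sH\}.
\]
\end{introtheorem}

This gives an Iyama--Yoshino reduction for cotorsion pairs at any functorially finite rigid subcategory of a triangulated category, with no Calabi--Yau type hypothesis (Corollary~\ref{cor:IY}).

Several of our tools come from earlier work. The formula for the inverse map in Theorem~\ref{intro:main} has the same form as in \cite{PZ,AT}. The categories $\Cone(\sY,\sY)$ and $\Cocone(\sX,\sX)$, and the construction in Lemma~\ref{lem:reflection}, come from Nakaoka's heart construction \cite{N1,LN}. Approximations that exist only along a given subcategory are studied, as cut cotorsion pairs, in \cite{HMP}. Relative extriangulated structures are used in \cite{MNO} to study hearts of $n$-cotorsion pairs, in a way similar to Section~\ref{sec:concentric}.

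\section{Background}\label{sec:background}

Throughout, $(\sD,\bE,\mathfrak s)$ is an extriangulated category in the sense of \cite{NP}; no finiteness or idempotent completeness is assumed. Subcategories are full, additive and closed under isomorphisms. We write $\add\sU$ for the closure of $\sU$ under direct summands. The symbols $\sU^\perp$ and $\orth\sU$ always denote orthogonals with respect to $\bE$. We use the word poset also for large collections.

\subsection{Extriangulated categories}

An $\bE$-triangle $a\to b\to c$ of class $\delta\in\bE(c,a)$ induces, for each object $t$, exact sequences
\begin{gather*}
\sD(t,a)\to\sD(t,b)\to\sD(t,c)\to\bE(t,a)\to\bE(t,b)\to\bE(t,c),\\
\sD(c,t)\to\sD(b,t)\to\sD(a,t)\to\bE(c,t)\to\bE(b,t)\to\bE(a,t),
\end{gather*}
with connecting maps $g\mapsto g^*\delta$ and $f\mapsto f_*\delta$ \cite[Corollary 3.12]{NP}. The morphism $a\to b$ is called an \emph{inflation} and $b\to c$ a \emph{deflation}. If $q\colon b\to c$ is a deflation, then so is $(g,q)\colon b'\oplus b\to c$ for every $g\colon b'\to c$ \cite[Corollary 3.16]{NP}.

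Define $\sU*\sV$, $\Cone(\sU,\sV)$ and $\Cocone(\sU,\sV)$ to consist of the objects $t$ that occur in an $\bE$-triangle
\[
u\to t\to v,\qquad u\to v\to t,\qquad t\to u\to v,
\]
respectively, with $u\in\sU$ and $v\in\sV$. We shall use four forms of the octahedral axiom. They are axiom (ET4), \cite[Proposition 3.15]{NP}, and their duals.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Given $\bE$-triangles $a\to b\xrightarrow{p}d$ of class $\delta$ and $b\to c\xrightarrow{q}f$ of class $\delta'$, there are $\bE$-triangles $a\to c\to e$, of some class $\delta''$, and $d\xrightarrow{j}e\to f$, of class $p_*\delta'$. Here $a\to c$ is the composite of the given inflations, $q$ factors through $e\to f$, and $j^*\delta''=\delta$.
\item\label{O2} Given $\bE$-triangles $d\to a\to b$ and $f\to b\to c$, there are $\bE$-triangles $e\to a\to c$ and $d\to e\to f$ with the dual properties. In particular, $a\to c$ is the composite of the given deflations.
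\item\label{O3} Given $\bE$-triangles $a_k\to b_k\xrightarrow{p_k}c$ of class $\delta_k$ for $k=1,2$, there are $\bE$-triangles $a_1\to m\to b_2$ of class $p_2^*\delta_1$ and $a_2\to m\to b_1$ of class $p_1^*\delta_2$.
\item\label{O4} Given $\bE$-triangles $a\xrightarrow{i_k}b_k\to c_k$ of class $\delta_k$ for $k=1,2$, there are $\bE$-triangles $b_2\to m\to c_1$ of class $(i_2)_*\delta_1$ and $b_1\to m\to c_2$ of class $(i_1)_*\delta_2$.
\end{enumerate}

\subsection{Yoneda products}\label{sec:products}

Let $z\to e\xrightarrow{p}v$ have class $\delta$ and let $v\xrightarrow{i}e'\to u$ have class $\varepsilon$. Then $\varepsilon$ lies in the image of $p_*\colon\bE(u,e)\to\bE(u,v)$ if and only if $\delta$ lies in the image of $i^*\colon\bE(e',z)\to\bE(v,z)$. Indeed, if $\varepsilon=p_*\delta'$, then \ref{O1} gives a realisation $v\xrightarrow{j}e''\to u$ of $\varepsilon$ with $\delta$ in the image of $j^*$; the converse is dual. When these conditions hold we write $\delta\cdot\varepsilon=0$. The notation $\bE(\sV,\sZ)\cdot\bE(\sU,\sV)=0$ means that $\delta\cdot\varepsilon=0$ for all such classes with $u\in\sU$, $v\in\sV$ and $z\in\sZ$.

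In a triangulated category, $\delta\cdot\varepsilon=0$ says that the composite $u\to\Sigma v\to\Sigma^2z$ is zero. If $\sD$ is small, it says that $\varepsilon$ maps to zero in the group $\bE^2(u,z)$ under the connecting map of \cite[Theorem 3.5]{GNP}. Our proofs do not use $\bE^2$.

\subsection{Cotorsion pairs}

\begin{definition}\label{def:cotorsion}
Let $\sL$ and $\sR$ be subcategories of $\sD$ closed under direct summands. A \emph{cotorsion pair in $(\sL,\sR)$} is a pair of subcategories $(\cX,\cY)$ with
\[
\cX=\sL\cap\orth\cY\quad\text{and}\quad\cY=\sR\cap\cX^\perp.
\]
It is \emph{complete} if $\sL\subseteq\Cone(\cY,\cX)$ and $\sR\subseteq\Cocone(\cY,\cX)$. Cotorsion pairs are ordered by inclusion of their first halves.
\end{definition}

If $\sL=\sR$ is closed under extensions, these are the usual notions in the extriangulated category $\sL$, in the terminology of \cite{Salce,PZ}. Suppose $\cX\subseteq\sL$ and $\cY\subseteq\sR$ are closed under summands, satisfy $\bE(\cX,\cY)=0$ and satisfy the two inclusions above. Then $(\cX,\cY)$ is a complete cotorsion pair: for $l\in\sL\cap\orth\cY$, an $\bE$-triangle $y\to x\to l$ splits, so $l\in\cX$, and dually.

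Both halves of a cotorsion pair $(\sX,\sY)$ in $\sD$ are closed under extensions and summands. Its \emph{core} is $\sX\cap\sY$.

\begin{lemma}\label{lem:cone}
Let $(\sX,\sY)$ be a complete cotorsion pair in $\sD$ with core $\sW$.
\begin{enumerate}[label=(\arabic*)]
\item $\Cone(\sY,\sY)=\Cone(\sY,\sW)$, and this subcategory is closed under summands.
\item $\Cone(\sY,\sY)$ contains $\sY*\Cone(\sY,\sY)$ and $\Cone(\sY,\Cone(\sY,\sY))$.
\end{enumerate}
The dual statements hold for $\Cocone(\sX,\sX)=\Cocone(\sW,\sX)$.
\end{lemma}

\begin{proof}
Part (2) follows from \ref{O3} and \ref{O2}, respectively, because $\sY$ is closed under extensions.

For (1), let $y\to y'\to c$ be an $\bE$-triangle with $y,y'\in\sY$. Choose $y''\to w\to y'$ with $y''\in\sY$ and $w\in\sX$; then $w\in\sW$. By \ref{O2} there is an $\bE$-triangle $e\to w\to c$ with $e\in\sY*\sY=\sY$. This proves the equality. Next, let $y\to w\to c\oplus c'$ be an $\bE$-triangle with $y\in\sY$ and $w\in\sW$. By \ref{O2}, the component $w\to c$ occurs in an $\bE$-triangle $e\to w\to c$. For $x\in\sX$, the map $\sD(x,w)\to\sD(x,c)$ is onto because $\bE(x,y)=0$. As $\bE(x,w)=0$, we get $\bE(x,e)=0$. Hence $e\in\sY$ and $c\in\Cone(\sY,\sW)$.
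\end{proof}

\subsection{Torsion pairs and quotients}\label{sec:quotients}

A \emph{torsion pair} in $\sD$ is a pair of subcategories $(\cT,\cF)$, each the Hom-orthogonal of the other, with $\sD=\cT*\cF$. In a triangulated category, $(\sX,\sY)$ is a complete cotorsion pair if and only if $(\sX,\Sigma\sY)$ is a torsion pair. A torsion pair $(\sU,\sV)$ there is a \emph{t-structure} if $\Sigma\sU\subseteq\sU$ and a \emph{co-t-structure} if $\Sigma^{-1}\sU\subseteq\sU$.

For a subcategory $\sW$, let $\bE_\sW(c,a)$ consist of the classes $\delta\in\bE(c,a)$ with $g^*\delta=0$ for all morphisms $g$ from objects of $\sW$ to $c$. Then $\bE_\sW$ defines an extriangulated structure on $\sD$ \cite[Propositions 3.16 and 3.19]{HLN}. An extension-closed subcategory of an extriangulated category is extriangulated \cite[Remark 2.18]{NP}. If all objects of $\sW$ are projective and injective, then the quotient $\sD/[\sW]$ by the morphisms factoring through $\sW$ is extriangulated, and its $\bE$-triangles are, up to isomorphism, the images of those of $\sD$ \cite[Proposition 3.30]{NP}.

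\section{HRS tilting between arbitrary complete cotorsion pairs}\label{sec:main}

Here we prove Theorem~\ref{intro:main}. The following notation is fixed for the rest of the paper.

\begin{setup}\label{setup}
Let $(\sX_1,\sY_1)$ and $(\sX_2,\sY_2)$ be complete cotorsion pairs in $\sD$ with $\sX_1\subseteq\sX_2$, or equivalently $\sY_2\subseteq\sY_1$. Put $\sW_i=\sX_i\cap\sY_i$ and
\[
\sC=\sX_2\cap\sY_1,\qquad\sL=\sX_2\cap\Cone(\sY_1,\sY_1),\qquad\sR=\sY_1\cap\Cocone(\sX_2,\sX_2).
\]
By Lemma~\ref{lem:cone}, $\sL$ and $\sR$ are closed under summands. Clearly $\sL\cap\sR=\sC$, and $\sC$ contains the core of every intermediate pair. Passing to the opposite category interchanges the two end points, and interchanges $\sL$ and $\sR$.
\end{setup}

\begin{theorem}\label{thm:main}
In Setup~\ref{setup} there are mutually inverse isomorphisms of posets
\begin{align*}
\{\text{intermediate cotorsion pairs in }\sD\}&\bij\{\text{cotorsion pairs in }(\sL,\sR)\},\\
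(\sX,\sY)&\longmapsto(\sX\cap\sL,\ \sY\cap\sR),\\
(\add(\sX_1*\cX),\ \add(\cY*\sY_2))&\longleftarrow\!\shortmid(\cX,\cY).
\end{align*}
If $(\sX,\sY)$ corresponds to $(\cX,\cY)$, then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(\sX,\sY)$ is complete;
\item $(\cX,\cY)$ is complete;
\item $\sR\subseteq\Cocone(\sY,\sX)$;
\item $\sL\subseteq\Cone(\sY,\sX)$.
\end{enumerate}
\end{theorem}

We first show how to replace an object of $\sX_2$ by an object of $\sL$.

\begin{lemma}\label{lem:reflection}
For each $x\in\sX_2$ there are an object $l\in\sL$ and $\bE$-triangles
\[
x\to l\to x_1'\quad\text{and}\quad x_1\to x\oplus w\to l
\]
with $x_1,x_1'\in\sX_1$ and $w\in\sW_1$. Moreover, the functors $\bE(x,-)$ and $\bE(l,-)$ are isomorphic on $\sY_1$.
\end{lemma}

\begin{proof}
Completeness of $(\sX_1,\sY_1)$ gives $\bE$-triangles $y_1\to x_1\to x$ and $x_1\to w\xrightarrow{q}x_1'$ with $y_1\in\sY_1$, $x_1,x_1'\in\sX_1$ and $w\in\sW_1$. By \ref{O1} we obtain $\bE$-triangles
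\[
y_1\to w\to l\quad\text{and}\quad x\to l\to x_1'.
\]
The first shows that $l\in\Cone(\sY_1,\sY_1)$ and the second that $l\in\sX_2$, so $l\in\sL$. Let $\varepsilon$ be the class of the second. Since $q$ factors through $l\to x_1'$, we have $q^*\varepsilon=0$. Applying \ref{O3} to the two $\bE$-triangles ending in $x_1'$ gives a split $\bE$-triangle $x\to m\to w$ and an $\bE$-triangle $x_1\to m\to l$, as required.

For $y\in\sY_1$, the groups $\bE(x,y)$ and $\bE(l,y)$ are naturally the cokernels of $\sD(x_1,y)\to\sD(y_1,y)$ and $\sD(w,y)\to\sD(y_1,y)$. These cokernels agree, because $\bE(x_1',y)=0$ makes $\sD(w,y)\to\sD(x_1,y)$ surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two steps establish the bijection, and the last two deal with completeness.

\textbf{Step 1:} Let $(\sX,\sY)$ be intermediate, and put $\cX=\sX\cap\sL$ and $\cY=\sY\cap\sR$. Apply Lemma~\ref{lem:reflection} to $x\in\sX$. The first $\bE$-triangle shows that $l\in\cX$, and the second then shows that $x\in\add(\sX_1*\cX)$. Since $\sX$ is closed under extensions and summands, this argument and its dual give
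\begin{equation}\label{generate}
\sX=\add(\sX_1*\cX)\quad\text{and}\quad\sY=\add(\cY*\sY_2).
\end{equation}
It follows that $\sY=\sX^\perp=\sY_1\cap\cX^\perp$. As $\sR\subseteq\sY_1$, we get $\cY=\sR\cap\cX^\perp$. Dually, $\cX=\sL\cap\orth\cY$. Thus restriction is well defined, and \eqref{generate} shows that it is injective and both preserves and reflects the order.

\textbf{Step 2:} Let $(\cX,\cY)$ be a cotorsion pair in $(\sL,\sR)$. Put
\[
\sY=(\sX_1\cup\cX)^\perp=\sY_1\cap\cX^\perp\quad\text{and}\quad\sX=\orth\sY.
\]
This is a cotorsion pair in $\sD$. It is intermediate, because $\cX\subseteq\sX_2$ gives $\sY_2\subseteq\sY\subseteq\sY_1$. By Step 1 its restriction is a cotorsion pair in $(\sL,\sR)$, with second half $\sY\cap\sR=\cY$. So the restriction is $(\cX,\cY)$. This proves surjectivity, and \eqref{generate} gives the formula for the inverse.

\textbf{Step 3:} We show (i)$\Rightarrow$(ii). Let $l\in\sL$ and choose an $\bE$-triangle $y\to x\to l$ with $y\in\sY$ and $x\in\sX$. Since $x,l\in\sX_2$, we have $y\in\sY_1\cap\Cocone(\sX_2,\sX_2)=\sR$. By Lemma~\ref{lem:cone}(2),
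\[
x\in\sX_2\cap\big(\sY_1*\Cone(\sY_1,\sY_1)\big)\subseteq\sL.
\]
Hence $l\in\Cone(\cY,\cX)$. Dually, $\sR\subseteq\Cocone(\cY,\cX)$.

\textbf{Step 4:} Clearly (ii) implies (iii) and (iv). By duality, it remains to prove (iii)$\Rightarrow$(i). Let $t\in\sD$. Completeness of the end points gives $\bE$-triangles
\[
t\to y_2\to x_2\quad\text{and}\quad r\to x_1\to x_2
\]
with $x_i\in\sX_i$, $y_2\in\sY_2$ and $r\in\sY_1$. The second shows that $r\in\sR$. By \ref{O3} there are $\bE$-triangles
\[
t\to e\to x_1\quad\text{and}\quad r\to e\to y_2.
\]
By (iii) there is an $\bE$-triangle $r\to y\to x$ with $y\in\sY$ and $x\in\sX$. Applying \ref{O4} to the last two $\bE$-triangles gives
\[
e\to e'\to x\quad\text{and}\quad y\to e'\to y_2,
\]
so $e'\in\sY$. Now \ref{O1}, applied to $t\to e\to x_1$ and $e\to e'\to x$, gives an $\bE$-triangle $t\to e'\to x'$ with $x'\in\sX_1*\sX\subseteq\sX$. Therefore $\sD=\Cocone(\sY,\sX)$.

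For the other approximation we use the argument of Salce \cite{Salce}. Choose $y_1\to x_1\to t$ with $y_1\in\sY_1$ and $x_1\in\sX_1$, and then $y_1\to y\to x$ with $y\in\sY$ and $x\in\sX$. By \ref{O4} there is an $\bE$-triangle $y\to m\to t$ with $m\in\sX_1*\sX\subseteq\sX$. Hence $\sD=\Cone(\sY,\sX)$.
\end{proof}

For triangulated categories the theorem takes the following form.

\begin{corollary}\label{cor:triangulated}
Let $(\sU_1,\sV_1)$ and $(\sU_2,\sV_2)$ be any torsion pairs in a triangulated category $\sT$ with $\sU_1\subseteq\sU_2$. Put
\[
\sL=\sU_2\cap(\Sigma^{-1}\sV_1*\sV_1)\quad\text{and}\quad\sR'=\sV_1\cap(\sU_2*\Sigma\sU_2).
\]
Then $(\sU,\sV)\mapsto(\sU\cap\sL,\sV\cap\sR')$ is a bijection from the torsion pairs with $\sU_1\subseteq\sU\subseteq\sU_2$ to the pairs of summand-closed subcategories $\cT\subseteq\sL$ and $\cF\subseteq\sR'$ satisfying $\sT(\cT,\cF)=0$ and $\sL\cup\sR'\subseteq\cT*\cF$.
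\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $(\sX_i,\sY_i)=(\sU_i,\Sigma^{-1}\sV_i)$, for which $\Sigma\sR=\sR'$.
\end{proof}

\begin{remark}\label{rem:recover}
If both torsion pairs in Corollary~\ref{cor:triangulated} are t-structures, then $\sL=\sR'=\sU_2\cap\sV_1$. Taking $\sU_1=\Sigma\sU$ and $\sU_2=\sU$ gives \eqref{hrs}, since each intermediate torsion pair satisfies $\Sigma\sU'\subseteq\Sigma\sU\subseteq\sU'$.

If $\sY_1$ is closed under cones and $\sX_2$ under cocones, then $\sL=\sR=\sC$. This covers the hypothesis of \cite[Theorem 3.6]{AT}. For a co-t-structure $(\sA,\sB)$, the end points $(\Sigma\sA,\sB)$ and $(\Sigma^2\sA,\Sigma\sB)$ give \eqref{pz}, since each complete intermediate pair $(\Sigma\sA',\sB')$ satisfies $\Sigma^{-1}\sA'\subseteq\sA\subseteq\sA'$.
\end{remark}

The next result says that the two cohearts carry no redundant information: modulo $\sW_1$, the left coheart contains exactly one isomorphism class for each functor $\bE(x,-)|_\sR$ with $x\in\sX_2$. The argument goes back to Hilton and Rees \cite{HR}.

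\begin{proposition}\label{prop:reduced}
The assignment $l\mapsto\bE(l,-)|_\sR$ is a duality from $\sL/[\sW_1]$ to the category of functors $\bE(x,-)|_\sR$, $x\in\sX_2$, and natural transformations. The dual statement holds for $\sR/[\sW_2]$.
\end{proposition}

\begin{proof}
Essential surjectivity follows from Lemma~\ref{lem:reflection}. For $l\in\sL$, Lemma~\ref{lem:cone} gives an $\bE$-triangle $r\to w\xrightarrow{q}l$ with $r\in\sY_1$ and $w\in\sW_1$. Both $r$ and $w$ lie in $\sR$, and $\sD(w,-)\to\sD(r,-)\to\bE(l,-)\to0$ is exact on $\sR$. By Yoneda's lemma, the natural transformations $\bE(l,-)\to\bE(l',-)$ form the kernel of $\bE(l',r)\to\bE(l',w)$. This kernel is $\sD(l',l)$ modulo the morphisms factoring through $q$. Since $\bE(\sW_1,r)=0$, those are exactly the morphisms factoring through $\sW_1$.
\end{proof}

The following small example belongs to none of the three families in the introduction.

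\begin{example}
Let $\kk$ be a field and $\sT=\sD^b(\kk A_2)$. Its indecomposables can be labelled $z_i$, $i\in\mathbb Z$, so that $\Sigma z_i=z_{i+3}$, and $\bE(z_i,z_j)\neq0$ precisely when $i-j\in\{2,3\}$. Every subcategory is functorially finite, so every cotorsion pair in $\sT$ is complete by \cite[Proposition 2.3]{IY}. Describing subcategories by their sets of indices, take
\[
\sX_1=\mathbb Z\setminus\{2,\dots,7\},\quad\sY_1=\{0,\dots,4\},\qquad\sX_2=\mathbb Z\setminus\{4,5\},\quad\sY_2=\{2\}.
\]
Neither end point comes from a t-structure or a co-t-structure, the cores $\{0,1\}$ and $\{2\}$ differ, and $\Sigma z_1=z_4\notin\sX_2$. We find
\[
\sL=\{0,1,2,3,6,7\},\qquad\sR=\{0,1,2,3,4\},\qquad\sC=\{0,1,2,3\}.
\]
The nonzero groups $\bE(z_i,z_j)$ between $\sL$ and $\sR$ form two blocks:
\[
(i,j)=(2,0),(3,0),(3,1)\quad\text{and}\quad(i,j)=(6,3),(6,4),(7,4).
\]
Each block contributes a chain with three elements, so there are nine intermediate cotorsion pairs. The coheart contains only the first block and has three cotorsion pairs.
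\end{example}

\section{Two cohearts versus one}\label{sec:criterion}

We now prove Theorem~\ref{intro:criterion}. By \emph{restriction to $\sC$} we mean the assignment $(\sX,\sY)\mapsto(\sX\cap\sC,\sY\cap\sC)$. It sends the end points to $(\sW_1,\sC)$ and $(\sC,\sW_2)$.

\begin{lemma}\label{lem:one-sided}
The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\sL=\sC$;
\item $\sX_2=\add(\sX_1*\sC)$;
\item $\bE(\sX_2,\sY_1)\cdot\bE(\sX_1,\sX_2)=0$.
\end{enumerate}
Dually, the conditions $\sR=\sC$, $\sY_1=\add(\sC*\sY_2)$ and $\bE(\sY_1,\sY_2)\cdot\bE(\sX_2,\sY_1)=0$ are equivalent.
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Apply \eqref{generate} to $(\sX_2,\sY_2)$.

(2)$\Rightarrow$(3). Let $x\in\sX_2$, $y_1\in\sY_1$ and $\delta\in\bE(x,y_1)$. Let $x\xrightarrow{i}e\to x_1$ be an $\bE$-triangle with $x_1\in\sX_1$. By (2) there is an $\bE$-triangle $x_1'\to x\oplus x'\to c$ with $x_1'\in\sX_1$ and $c\in\sC$; let $g\colon x\to c$ be the component of its deflation. As $\bE(x_1',y_1)=0$, the map $\bE(c,y_1)\to\bE(x\oplus x',y_1)$ is onto, so $\delta$ lies in the image of $g^*$. As $\bE(x_1,c)=0$, the morphism $g$ factors through $i$. Hence $\delta$ lies in the image of $i^*$.

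(3)$\Rightarrow$(1). For $l\in\sL$, choose an $\bE$-triangle $y\to y'\to l$ with $y,y'\in\sY_1$. For each $x_1\in\sX_1$, condition (3) says that $0=\bE(x_1,y')\to\bE(x_1,l)$ is onto. Thus $l\in\sY_1\cap\sX_2=\sC$.
\end{proof}

To prove that these conditions are necessary, we compute the fibres of restriction whenever it is well defined.

\begin{proposition}\label{prop:fibres}
Suppose that $(\sW_1,\sC)$ and $(\sC,\sW_2)$ are complete cotorsion pairs in $\sC$.
\begin{enumerate}[label=(\arabic*)]
\item Every complete intermediate pair restricts to a complete cotorsion pair in $\sC$.
\item If $(\cX,\cY)$ is a complete cotorsion pair in $\sC$, then
\[
(\sX^-,\sY^-)=(\add(\sX_1*\cX),\ \sY_1\cap\cX^\perp),\qquad(\sX^+,\sY^+)=(\sX_2\cap\orth\cY,\ \add(\cY*\sY_2))
\]
are complete intermediate pairs. Both restrict to $(\cX,\cY)$ and have core $\cX\cap\cY$.
\item An intermediate pair $(\sX,\sY)$ restricts to $(\cX,\cY)$ if and only if $\sX^-\subseteq\sX\subseteq\sX^+$.
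\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $(\sX,\sY)$ be complete and intermediate, and let $c\in\sC$. Choose $c\to y\to x$ with $y\in\sY$ and $x\in\sX$. Then $y\in\sY_1\cap\sX_2=\sC$. By hypothesis there is an $\bE$-triangle $c\to w\to c'$ with $w\in\sW_2$ and $c'\in\sC$. Now \ref{O4} gives $\bE$-triangles $w\to m\to x$ and $y\to m\to c'$. The first splits, and the second shows that $m\in\sY_1$. So $x\in\sY_1$, and hence $x\in\sC$. The other approximation is dual.

(2) By duality it suffices to treat $(\sX^-,\sY^-)$. Both halves are closed under summands, and $\bE(\sX^-,\sY^-)=0$. We claim that
\begin{equation}\label{claim}
\sY_1\subseteq\Cocone(\sY^-,\cX).
\end{equation}
Given $y_1\in\sY_1$, choose $y_2\to c\to y_1$ with $y_2\in\sY_2$ and $c\in\sX_2$. Then $c\in\sC$, so there is an $\bE$-triangle $c\to y\to x$ with $y\in\cY$ and $x\in\cX$. By \ref{O1} we get
\[
y_2\to y\xrightarrow{p}e\quad\text{and}\quad y_1\to e\to x.
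\]
The second $\bE$-triangle shows that $e\in\sY_1$. Let $x'\in\cX$. By hypothesis there is an $\bE$-triangle $c'\to w\to x'$, of class $\delta$ say, with $w\in\sW_1$ and $c'\in\sC$. Since $\bE(w,e)=0$, each element of $\bE(x',e)$ has the form $f_*\delta$ with $f\colon c'\to e$. Since $\bE(c',y_2)=0$, we can write $f=pf'$. But $f'_*\delta\in\bE(x',y)=0$, so $f_*\delta=0$. Thus $e\in\sY^-$, which proves \eqref{claim}.

Let $t\in\sD$. Choose $t\to y_1\to x_1$ and $y_1'\to x_1'\to t$ with $y_1,y_1'\in\sY_1$ and $x_1,x_1'\in\sX_1$. Applying \eqref{claim} to $y_1$ and using \ref{O1} gives $t\in\Cocone(\sY^-,\sX_1*\cX)$. Applying \eqref{claim} to $y_1'$ and using \ref{O4} gives $t\in\Cone(\sY^-,\sX_1*\cX)$. So $(\sX^-,\sY^-)$ is a complete cotorsion pair, and it is clearly intermediate. We have $\sY^-\cap\sC=\cY$ and $\cX\subseteq\sX^-\cap\sC\subseteq\sC\cap\orth\cY=\cX$. Its core lies in $\sC$ and therefore equals $\cX\cap\cY$.

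(3) If $(\sX,\sY)$ restricts to $(\cX,\cY)$, then $\sX$ contains $\sX_1$ and $\cX$ and is contained in $\sX_2\cap\orth\cY$. So $\sX^-\subseteq\sX\subseteq\sX^+$. The converse follows from (2) by intersecting $\sX^-\subseteq\sX\subseteq\sX^+$ and $\sY^+\subseteq\sY\subseteq\sY^-$ with $\sC$.
\end{proof}

\begin{theorem}\label{thm:criterion}
In Setup~\ref{setup} the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item restriction to $\sC$ is a bijection
\[
\{\text{complete intermediate cotorsion pairs}\}\bij\{\text{complete cotorsion pairs in }\sC\};
\]
\item $\sL=\sR$;
\item $\sX_2=\add(\sX_1*\sC)$ and $\sY_1=\add(\sC*\sY_2)$;
\item $\bE(\sX_2,\sY_1)\cdot\bE(\sX_1,\sX_2)=0$ and $\bE(\sY_1,\sY_2)\cdot\bE(\sX_2,\sY_1)=0$.
\end{enumerate}
When they hold, restriction is also a bijection from all intermediate cotorsion pairs to all cotorsion pairs in $\sC$.
\end{theorem}

\begin{proof}
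Since $\sL\cap\sR=\sC$, condition (b) says that $\sL=\sC=\sR$. Thus (b), (c) and (d) are equivalent by Lemma~\ref{lem:one-sided}. By Theorem~\ref{thm:main}, they imply (a) and the final statement.

Assume (a). The end points then restrict to complete cotorsion pairs, so Proposition~\ref{prop:fibres} applies. For $(\cX,\cY)=(\sC,\sW_2)$ it gives a complete intermediate pair with first half $\add(\sX_1*\sC)$ and with the same restriction as $(\sX_2,\sY_2)$. Injectivity forces $\sX_2=\add(\sX_1*\sC)$. Dually, $\sY_1=\add(\sC*\sY_2)$.
\end{proof}

When these conditions fail, one might hope to replace $\sC$ by some other extriangulated category whose extension groups are those between $\sL$ and $\sR$. This is impossible already for \eqref{hrs}. There $(\sL,\sR)=(\sH,\Sigma^{-1}\sH)$ and $\bE(h,\Sigma^{-1}h')=\sH(h,h')$, so the next result applies to every heart that is not semisimple. We make no claim about abstract isomorphisms of posets that ignore the extension groups.

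\begin{proposition}\label{prop:nogo}
Let $\sH$ be an abelian category. Suppose there are an extriangulated category $(\sK,\bF,\mathfrak t)$, essentially surjective additive functors $\lambda,\rho\colon\sK\to\sH$, and an isomorphism $\bF(a,b)\simeq\sH(\lambda a,\rho b)$ natural in $a$ and $b$. Then every epimorphism in $\sH$ splits.
\end{proposition}

\begin{proof}
Up to isomorphism, an epimorphism has the form $f\colon\lambda a\to\rho b$. Let $b\xrightarrow{i}m\to a$ realise the corresponding class $\delta$. From $i_*\delta=0$ we get $\rho(i)f=0$, and hence $\rho(i)=0$. Choose an object $d$ and an isomorphism $u\colon\lambda d\to\rho b$, and let $\varepsilon\in\bF(d,b)$ correspond to $u$. Then $i_*\varepsilon=0$, so $\varepsilon=g^*\delta$ for some $g\colon d\to a$. This means that $u=f\lambda(g)$, so $f$ splits.
\end{proof}

Two examples show that condition (d) is strictly weaker than the hypothesis of \cite{AT}, and that neither half of it can be omitted.

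\begin{example}\label{ex:hereditary}
Let $\Lambda\neq0$ be a finite-dimensional hereditary algebra and $\sD=\sD^b(\modu\Lambda)$. Put $\sX_1=\proj\Lambda$, $\sX_2=\modu\Lambda$ and
\[
\sY_1=\{y\mid H^1y=0\},\qquad\sY_2=\{y\mid H^1y=0\text{ and }H^0y\text{ is injective}\}.
\]
Every object is the sum of its shifted cohomologies, so projective and injective resolutions show that both pairs are complete cotorsion pairs. Here $\sC=\modu\Lambda=\sX_2$, and each object of $\sY_1$ is the sum of an object of $\sC$ and an object of $\sY_2$. Hence (c) holds. However, $\bE^2(\sX_i,\sY_i)\neq0$ for both $i$, since $\Lambda\in\sX_1$ and $\Sigma^{-2}\Lambda\in\sY_2$.
\end{example}

\begin{example}
Let $\sS$ be a cluster-tilting subcategory of a nonzero triangulated category $\sT$, and take the end points $(\sS,\sS)$ and $(\sT,0)$. Then $\sR=\sC=\sS$, whereas $\sL=\sS*\Sigma\sS=\sT$. So the second half of (d) holds and the first fails. Indeed, the upper end point restricts to $(\sS,0)$, which is not a cotorsion pair in $\sS$. The other case is dual.
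\end{example}

\section{Concentric cotorsion pairs versus torsion pairs}\label{sec:concentric}

This section proves Theorem~\ref{intro:concentric}. Following \cite{N2}, the end points are called \emph{concentric} if $\sW_1=\sW_2$. Any two nested t-structures are concentric, as their cores are zero.

\begin{theorem}\label{thm:concentric}
Suppose that $\sW_1=\sW_2=\sW$ in Setup~\ref{setup}. Then $\bE_\sW$ induces an extriangulated structure on $\sH=\sL/[\sW]$, and there is a bijection
\begin{align*}
\{\text{complete intermediate cotorsion pairs}\}&\bij\{\text{torsion pairs in }\sH\},\\
(\sX,\sY)&\longmapsto(\sL\cap\sX,\ \sL\cap\Cone(\sY,\sW)),
\end{align*}
where the classes on the right are regarded as subcategories of $\sH$.
\end{theorem}

\begin{proof}
Call $r$ a \emph{syzygy} of $l\in\sL$ if there is an $\bE$-triangle $r\to w\to l$ with $r\in\sY_1$ and $w\in\sW$; in that case $r\in\sR$. By Lemma~\ref{lem:cone}, every object of $\sL$ has a syzygy. By the dual statement and the equality $\sW_1=\sW_2$, every object of $\sR$ is a syzygy of an object of $\sL$.

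\textbf{Step 1:} We construct the extriangulated structure. Let $l'\to e\to l$ be an $\bE_\sW$-triangle with $l,l'\in\sL$, and let $r\to w\to l$ exhibit a syzygy. By \ref{O3} there are $\bE$-triangles $l'\to m\to w$ and $r\to m\to e$. The first splits by the definition of $\bE_\sW$, so $m\in\sL$. Lemma~\ref{lem:cone}(2) gives $e\in\Cone(\sY_1,\sY_1)$, and $e\in\sX_2$, so $e\in\sL$. Thus $\sL$ is extension-closed for $\bE_\sW$. The objects of $\sW$ are projective for $\bE_\sW$ by definition. They are injective in $\sL$ because $\bE(\sX_2,\sW_2)=0$. By Section~\ref{sec:quotients}, $\sH$ is extriangulated.

\textbf{Step 2:} We compare the two kinds of orthogonality. Let $r\to w\xrightarrow{q}l$ exhibit a syzygy. Since $\bE(\sW,r)=0$, a morphism to $l$ factors through $\sW$ if and only if it factors through $q$. Since $\bE(l',w)=0$ for $l'\in\sL$, we obtain
\[
\sH(l',l)\simeq\bE(l',r).
\]
For any $\cX\subseteq\sL$, it follows that $\sH(\cX,l)=0$ if and only if one, and then every, syzygy of $l$ lies in $\cX^\perp$. Every object of $\sR$ is a syzygy, so cotorsion pairs $(\cX,\cY)$ in $(\sL,\sR)$ correspond bijectively to pairs $(\cX,\cF)$ of mutual Hom-orthogonals in $\sH$. Here $\cF$ consists of the objects with a syzygy in $\cY$. If $(\sX,\sY)$ is the intermediate pair given by Theorem~\ref{thm:main}, then $\cF=\sL\cap\Cone(\sY,\sW)$. It remains to show that $(\sX,\sY)$ is complete if and only if $\sH=\cX*\cF$.

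\textbf{Step 3:} Suppose $(\sX,\sY)$ is complete, and let $l\in\sL$. By Theorem~\ref{thm:main} there is an $\bE$-triangle $y\to x\to l$ with $y\in\cY$ and $x\in\cX$. Choose $y\to w\to f$ exhibiting $y$ as a syzygy of some $f\in\cF$. Its class lies in $\bE_\sW$ because $\bE(\sW,y)=0$. Hence \ref{O4} gives an $\bE$-triangle $w\to m\to l$ and an $\bE_\sW$-triangle $x\to m\to f$. The first splits, so $m\simeq l$ in $\sH$. Thus $l\in\cX*\cF$.

\textbf{Step 4:} Suppose $\sH=\cX*\cF$, and let $l\in\sL$. There are an $\bE_\sW$-triangle $x\to m\to f$ with $x\in\cX$ and $f\in\cF$, and a morphism $g\colon m\to l$ that is invertible in $\sH$. Choose $y\to w\to f$ with $y\in\cY$ and $w\in\sW$. By \ref{O3} and the definition of $\bE_\sW$, there is an $\bE$-triangle $y\to x\oplus w\to m$.

Let $q\colon w'\to l$ be the deflation in an $\bE$-triangle exhibiting a syzygy of $l$. Then $(g,q)\colon m\oplus w'\to l$ is a deflation. It is also a retraction: if $g'$ is inverse to $g$ in $\sH$, then $1-gg'$ factors through $q$. So there is a split $\bE$-triangle $k\to m\oplus w'\to l$. As $(g,q)$ is invertible in $\sH$, the identity of $k$ factors through $\sW$, and hence $k\in\sX^\perp=\sY$. Apply \ref{O2} to
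\[
y\to x\oplus w\oplus w'\to m\oplus w'\quad\text{and}\quad k\to m\oplus w'\to l.
\]
We obtain an $\bE$-triangle $y'\to x\oplus w\oplus w'\to l$ with $y'\in\sY*\sY=\sY$. Its middle term lies in $\sX$. So condition (iv) of Theorem~\ref{thm:main} holds, and $(\sX,\sY)$ is complete.
\end{proof}

\begin{corollary}\label{cor:IY}
Let $\sW$ be a functorially finite, summand-closed subcategory of a triangulated category $\sT$ with $\sT(\sW,\Sigma\sW)=0$. There is a bijection
\[
\left\{\begin{array}{c}\text{complete cotorsion pairs in }\sT\\ \text{whose core contains }\sW\end{array}\right\}\bij\{\text{torsion pairs in }\orth\sW/[\sW]\}.
\]
Restriction is a bijection from the left-hand side to the complete cotorsion pairs in $\orth\sW\cap\sW^\perp$ if and only if $\orth\sW=\sW^\perp$.
\end{corollary}

\begin{proof}
Completing right and left $\sW$-approximations to triangles shows that $(\sW,\sW^\perp)$ and $(\orth\sW,\sW)$ are complete cotorsion pairs. Both have core $\sW$, and the pairs between them are those whose core contains $\sW$. By completeness, $\Cone(\sW^\perp,\sW)=\sT=\Cocone(\sW,\orth\sW)$. Hence $\sL=\orth\sW$ and $\sR=\sW^\perp$. Now apply Theorems~\ref{thm:concentric} and~\ref{thm:criterion}.
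\end{proof}

The equality $\orth\sW=\sW^\perp$ holds in $2$-Calabi--Yau categories and is the setting of the known reduction of cotorsion pairs \cite{IY,ZZ}. Finally, the two kinds of tilting combine whenever restriction to the coheart is well defined.

\begin{corollary}
Suppose both end points restrict to complete cotorsion pairs in $\sC$. Then the complete intermediate pairs are in bijection with the data consisting of a complete cotorsion pair $(\cX,\cY)$ in $\sC$ and a torsion pair in the extriangulated category
\[
\big(\sX^+\cap\Cone(\sY^-,\sY^-)\big)/[\cX\cap\cY],
\]
where $\sX^+=\sX_2\cap\orth\cY$ and $\sY^-=\sY_1\cap\cX^\perp$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:fibres}, the fibre of restriction over $(\cX,\cY)$ is an interval with concentric end points $(\sX^-,\sY^-)$ and $(\sX^+,\sY^+)$. Apply Theorem~\ref{thm:concentric} to each fibre.
\end{proof}

\begin{thebibliography}{99}

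\bibitem{AET} T.~Adachi, H.~Enomoto, M.~Tsukamoto, \emph{Intervals of $s$-torsion pairs in extriangulated categories with negative first extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023); arXiv:2103.09549.

\bibitem{AT} T.~Adachi, M.~Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra \textbf{594} (2022); arXiv:2108.07773.

\bibitem{BR} A.~Beligiannis, I.~Reiten, \emph{Homological and homotopical aspects of torsion theories}, Mem. Amer. Math. Soc. \textbf{188} (2007).

\bibitem{CL} J.~Chen, Z.~Lin, \emph{Intervals of torsion pairs and generalized Happel--Reiten--Smal\o\ tilting}, arXiv:2512.13273.

\bibitem{GNP} M.~Gorsky, H.~Nakaoka, Y.~Palu, \emph{Positive and negative extensions in extriangulated categories}, arXiv:2103.12482.

\bibitem{HRS} D.~Happel, I.~Reiten, S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996).

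\bibitem{HLN} M.~Herschend, Y.~Liu, H.~Nakaoka, \emph{$n$-exangulated categories (I): Definitions and fundamental properties}, J. Algebra \textbf{570} (2021).

\bibitem{HR} P.~J.~Hilton, D.~Rees, \emph{Natural maps of extension functors and a theorem of R.~G.~Swan}, Proc. Cambridge Philos. Soc. \textbf{57} (1961).

\bibitem{HMP} M.~Huerta, O.~Mendoza, M.~A.~P\'erez, \emph{Cut cotorsion pairs}, arXiv:2006.11189.

\bibitem{IY} O.~Iyama, Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008).

\bibitem{LN} Y.~Liu, H.~Nakaoka, \emph{Hearts of twin cotorsion pairs on extriangulated categories}, J. Algebra \textbf{528} (2019); arXiv:1702.00244.

\bibitem{LZ} Y.~Liu, P.~Zhou, \emph{Hereditary cotorsion pairs on extriangulated subcategories}, arXiv:2012.06997.

\bibitem{MNO} N.~Mochizuki, H.~Nakaoka, Y.~Ogawa, \emph{Extended heart construction (I): The heart of $n$-cotorsion pairs on triangulated categories}, arXiv:2608.03212.

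\bibitem{N1} H.~Nakaoka, \emph{General heart construction on a triangulated category (I): Unifying t-structures and cluster tilting subcategories}, Appl. Categ. Structures \textbf{19} (2011).

\bibitem{N2} H.~Nakaoka, \emph{A simultaneous generalization of mutation and recollement of cotorsion pairs on a triangulated category}, Appl. Categ. Structures \textbf{26} (2018); arXiv:1512.02173.

\bibitem{NP} H.~Nakaoka, Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019); arXiv:1605.05607.

\bibitem{PanZhu} J.~Pan, B.~Zhu, \emph{Silting interval reduction and $0$-Auslander extriangulated categories}, arXiv:2401.13513.

\bibitem{PZ} D.~Pauksztello, A.~Zvonareva, \emph{Co-t-structures, cotilting and cotorsion pairs}, arXiv:2007.06536.

\bibitem{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

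\bibitem{Salce} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. \textbf{23} (1979).

\bibitem{Woolf} J.~Woolf, \emph{Stability conditions, torsion theories and tilting}, J. Lond. Math. Soc. (2) \textbf{82} (2010).

\bibitem{ZZ} Y.~Zhou, B.~Zhu, \emph{Mutation of torsion pairs in triangulated categories and its geometric realization}, Algebr. Represent. Theory \textbf{21} (2018).

\end{thebibliography}

\end{document}
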